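**Deformations of Semisimple Hopf Algebras in Positive Characteristic**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopf algebras that are both semisimple and cosemisimple are rigid. In characteristic $p$, a semisimple Hopf algebra need not be cosemisimple, and it is unknown whether there are finitely many of each dimension. We obtain a partial answer for involutory semisimple Hopf algebras, with no restriction on the dimension: every involutory deformation is a Drinfel'd twist modulo $t^p$. We deduce finiteness and lifting theorems that require the vanishing of only one cohomology group. We also show that finite generation of cohomology passes from the dual Hopf algebra to the Drinfel'd double.

## Introduction

By a theorem of Ştefan [S], there are only finitely many semisimple and cosemisimple Hopf algebras of each dimension. Etingof and Gelaki [EG] showed that they lift to characteristic zero. The corresponding results for fusion categories require nonzero global dimension, and Ocneanu rigidity without this hypothesis is left open in [ENO, Sec. 9].

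These hypotheses exclude even the algebra of functions on a finite group of order divisible by the characteristic. For this Hopf algebra, the Davydov–Yetter cohomology is the cohomology of the group, so its representation category can have nontrivial infinitesimal deformations.

In this article, we study the finiteness problem without cosemisimplicity. We assume that the antipode is an involution, which Kaplansky's fifth conjecture predicts to be automatic. Our main result, Theorem 2.2, implies that up to order $p-1$ no nontrivial deformation of the representation category comes from an involutory deformation of the Hopf algebra. **This does not settle the finiteness problem.** The argument stops at order $p$, and we obtain finiteness only under the cohomological hypotheses of Corollary 3.1.

The first section splits the Davydov–Yetter complex off the cobar complex. The second section applies this splitting to families of coproducts. The third section contains the finiteness and lifting results. The fourth section treats the Drinfel'd double and answers a question of Negron and Plavnik [NP] for this class of Hopf algebras.

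The base field $K$ is algebraically closed of characteristic $p>0$. We use Heyneman–Sweedler notation in the form $\Delta(a)=a_{(1)}\otimes a_{(2)}$ and write $\Delta^{(n)}$ for the iterated coproduct with $n$ tensor factors.

## 1. The Cobar Complex and the Adjoint Action

We fix a finite-dimensional semisimple $K$-algebra $A$ and an algebra homomorphism $\varepsilon\colon A\to K$. Let $\Lambda$ be the central idempotent belonging to $\varepsilon$, so that
$$a\Lambda=\Lambda a=\varepsilon(a)\Lambda,\qquad \varepsilon(\Lambda)=1 .$$
For a commutative $K$-algebra $R$, put $A_R:=A\otimes R$. Tensor powers of $A_R$ are taken over $R$.

**Definition 1.1.** A *coproduct over $R$* is an $R$-algebra homomorphism $\Delta\colon A_R\to A_R^{\otimes2}$ that is coassociative and has counit $\varepsilon$. It is *involutory* if it admits an antipode $S$ with $S^2=\mathrm{id}$.

Since $A$ is separable, all its infinitesimal deformations as an algebra are trivial. We therefore lose nothing by keeping the product fixed. For the rest of this section, $\Delta$ is an involutory coproduct over $R$.

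**Lemma 1.2.** We have $\Lambda_{(1)}\otimes\Lambda_{(2)}=\Lambda_{(2)}\otimes\Lambda_{(1)}$.

**Proof.** Let $\chi$ be the character of the left regular representation. Left multiplication by $\Lambda$ projects onto $R\Lambda$, so $\chi(\Lambda)=1$. We first show that $\chi$ is a two-sided integral.

Choose a basis $(b_j)$ of $A$ and write $\Delta(b_j)=\sum_i b_i\otimes u_{ij}$. Then $\Delta(u_{kj})=\sum_i u_{ki}\otimes u_{ij}$. The map $T(b\otimes c)=b_{(1)}\otimes b_{(2)}c$ has the matrix $(u_{ij})$, and its inverse has the matrix $(S(u_{ij}))$. It conjugates left multiplication by $a\otimes1$ into left multiplication by $\Delta(a)$.

Let $(a_{jk})$ be the matrix of left multiplication by $a$. Taking the trace over the first tensor factor gives
$$\chi(a_{(1)})a_{(2)}=\sum_{i,j,k}a_{jk}\,u_{ij}S(u_{ki})=\sum_{j,k}a_{jk}\delta_{kj}1=\chi(a)1 .$$
Here we used $c_{(2)}S(c_{(1)})=\varepsilon(c)1$, which holds because $S=S^{-1}$. The same argument for the opposite coproduct gives $a_{(1)}\chi(a_{(2)})=\chi(a)1$.

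Since $\Lambda$ is an integral and $S=S^{-1}$, we have
$$a\Lambda_{(1)}\otimes\Lambda_{(2)}=\Lambda_{(1)}\otimes S(a)\Lambda_{(2)},\qquad 
\Lambda_{(1)}\otimes a\Lambda_{(2)}=S(a)\Lambda_{(1)}\otimes\Lambda_{(2)} .$$
Consequently
$$\chi(a\Lambda_{(1)})\Lambda_{(2)}=S(a)=\chi(a\Lambda_{(2)})\Lambda_{(1)}.$$
The first equality shows that $a\mapsto\chi(a\,\cdot\,)$ is a split injection between free modules of the same finite rank, hence bijective. The second equality then proves the assertion. $\square$

Over a field, this lemma is well known from the trace formulas of Larson and Radford [LR]. We included the proof because we need it over rings with nilpotent elements.

The *cobar complex* $C$ has the terms $C^n:=A_R^{\otimes n}$. Its differential is $d=\sum_{i=0}^{n+1}(-1)^i\partial_i$, where
$$\partial_0x=1\otimes x,\qquad \partial_{n+1}x=x\otimes1,$$
and $\partial_i$ applies $\Delta$ to the $i$-th factor for $1\le i\le n$. For $R=K$ and $H:=(A,\Delta)$, we have
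$$H^n(C)=\mathrm{Ext}^n_{H^*}(K,K).$$

The algebra $A_R$ acts on $C^n$ by
$$\mathrm{ad}(a)(x):=\Delta^{(n)}(a_{(1)})\,x\,\Delta^{(n)}(S(a_{(2)})),$$
where $\Delta^{(0)}=\varepsilon$. The invariants of this action form the centralizer $C^n_{\rm inv}$ of $\Delta^{(n)}(A_R)$, and $\pi:=\mathrm{ad}(\Lambda)$ is a projection onto them. The complex $C_{\rm inv}$ is the Davydov–Yetter complex of the representation category (see [ENO, Sec. 7]).

The adjoint action of a general element need not commute with $d$. That of the integral does:

**Proposition 1.3.** The projection $\pi$ commutes with all coface maps. Therefore
$$C=C_{\rm inv}\oplus C_{\rm red},\qquad C_{\rm red}:=\ker\pi,$$
is a decomposition of cochain complexes.

**Proof.** For the inner coface maps, this follows because $\Delta$ is coassociative and multiplicative. For the last one and any $a$, we have
$$\mathrm{ad}(a)(x\otimes1)=\Delta^{(n)}(a_{(1)})\,x\,\Delta^{(n)}(S(a_{(4)}))\otimes a_{(2)}S(a_{(3)})=\mathrm{ad}(a)(x)\otimes1 .$$
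By Lemma 1.2, the tensor $\Delta^{(4)}(\Lambda)$ is invariant under cyclic permutations. For the first coface map, this yields
$$\begin{aligned}
\pi(1\otimes x)&=\Lambda_{(1)}S(\Lambda_{(4)})\otimes\Delta^{(n)}(\Lambda_{(2)})\,x\,\Delta^{(n)}(S(\Lambda_{(3)}))\\
&=\Lambda_{(2)}S(\Lambda_{(1)})\otimes\Delta^{(n)}(\Lambda_{(3)})\,x\,\Delta^{(n)}(S(\Lambda_{(4)}))
=1\otimes\pi(x).\qquad\square
\end{aligned}$$

## 2. Families of Coproducts

Let $R\to R'$ be a homomorphism of commutative $K$-algebras, and let $D\colon R\to R'$ be a $K$-linear derivation. We apply $D$ to tensors coefficientwise. Let $\Delta$ be a coproduct over $R$ whose base change to $R'$ is involutory. In the next statement, $\pi$ and $d$ refer to this base change.

**Proposition 2.1.** There is a unique $x\in A_{R'}^{\otimes2}$ with
$$\pi(x)=0,\qquad D(\Delta(a))=[x,\Delta(a)]\quad\text{for all }a\in A .$$
This element satisfies $dx=0$.

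**Proof.** The map $a\mapsto D(\Delta(a))$ is a derivation from $A$ to $A_{R'}^{\otimes2}$, considered as a bimodule via $\Delta$. It is inner because $A$ is separable. An element that implements it is unique up to $C^2_{\rm inv}$, which proves the first assertion.

For $y\in A_R^{\otimes2}$, the Leibniz rule gives
$$D((\Delta\otimes\mathrm{id})(y))=(\Delta\otimes\mathrm{id})(Dy)+[x\otimes1,(\Delta\otimes\mathrm{id})(y)],$$
and similarly for $\mathrm{id}\otimes\Delta$. Differentiating the coassociativity law, we find
$$[x\otimes1+(\Delta\otimes\mathrm{id})(x),\Delta^{(3)}(a)]=[1\otimes x+(\mathrm{id}\otimes\Delta)(x),\Delta^{(3)}(a)] .$$
Thus $dx$ is invariant, and Proposition 1.3 gives $dx=\pi(dx)=d\pi(x)=0$. $\square$

A *twist* for a coproduct $\Delta_0$ is an invertible tensor $J$ with
$$(J\otimes1)(\Delta_0\otimes\mathrm{id})(J)=(1\otimes J)(\mathrm{id}\otimes\Delta_0)(J).\tag{2.1}$$
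Applying $\varepsilon$ to the middle factor shows that $(\varepsilon\otimes\mathrm{id})(J)$ and $(\mathrm{id}\otimes\varepsilon)(J)$ are the same invertible scalar. A multiple of $J$ therefore satisfies the usual normalization. The map $J\Delta_0J^{-1}$ is again a coproduct, and it has the same representation category up to tensor equivalence.

**Theorem 2.2.** Let $2\le n\le p$. Let $\Delta$ be a coproduct over $K[t]/(t^n)$ that is involutory modulo $t^{n-1}$, and let $\Delta_0$ be its reduction modulo $t$. Then
$$\Delta=J\Delta_0J^{-1}$$
for a twist $J$ for $\Delta_0$ with $J\equiv1\pmod t$. In particular, every first-order bialgebra deformation of an involutory semisimple Hopf algebra is a twist.

**Proof.** Apply Proposition 2.1 to
$$D=\tfrac{d}{dt}\colon K[t]/(t^n)\to K[t]/(t^{n-1}).$$
The integers $1,\dots,n-1$ are invertible in $K$. Hence a linear equation $DY=zY$ has exactly one solution with a given constant term. Let $J$ be the solution of $DJ=xJ$ with constant term $1$. For $a\in A$, we have
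$$D(J^{-1}\Delta(a)J)=J^{-1}\big(D(\Delta(a))-[x,\Delta(a)]\big)J=0,$$
so that $\Delta=J\Delta_0J^{-1}$.

Let $L$ and $M$ be the left and the right side of (2.1). The relation just proved gives
$$DL=\big(x\otimes1+(\Delta\otimes\mathrm{id})(x)\big)L,\qquad DM=\big(1\otimes x+(\mathrm{id}\otimes\Delta)(x)\big)M .$$
Since $dx=0$, these are the same differential equation. Both $L$ and $M$ have constant term $1$, so $L=M$. $\square$

The restriction $n\le p$ is used when we integrate. Proposition 2.1 holds along an entire involutory family, but in characteristic $p$ a quantity with vanishing derivative need not be constant. This is why the argument does not prove finiteness in general.

## 3. Finiteness and Lifting

If $H$ is cosemisimple, all groups $\mathrm{Ext}^n_{H^*}(K,K)$ with $n>0$ vanish. The following results each need only one degree.

**Corollary 3.1.** Among the involutory semisimple Hopf algebras $H$ of a given dimension, there are

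1. finitely many isomorphism classes with $H^2(C_{\rm red})=0$, and in particular finitely many with $\mathrm{Ext}^2_{H^*}(K,K)=0$;
2. finitely many twist equivalence classes with $\mathrm{Ext}^3_{H^*}(K,K)=0$.

**Proof.** There are finitely many pairs $(A,\varepsilon)$ of the given dimension, so we fix one. The coproducts on $A$ form an affine scheme $X$ of finite type. By Proposition 2.1, every tangent vector at an involutory point $\Delta$ has the form $[x,\Delta(\cdot)]$ with a cocycle $x\in C^2_{\rm red}$.

We use the following standard fact. If a morphism to $X$ has a source that is smooth at a point, and its differential there is surjective, then its image contains a neighborhood of the image point. To see this, embed $X$ locally into a smooth scheme with the same tangent space. The composite morphism is then smooth at the point, and hence open near it.

For the first assertion, let $u\in A^\times$ act on $X$ by
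$$\Delta^u(a):=(u\otimes u)\Delta(u^{-1}au)(u\otimes u)^{-1}.$$
The differential of the orbit map is $y\mapsto[dy,\Delta(\cdot)]$. It is surjective if $H^2(C_{\rm red})=0$, and the orbit is then open. A Noetherian space cannot contain infinitely many pairwise disjoint nonempty open sets, so there are finitely many such orbits.

For the second assertion, let $T$ be the scheme of twists for $\Delta$. Its tangent space at $1$ consists of the $2$-cocycles in $C$. Lift a twist arbitrarily along a small extension of local Artin algebras with kernel $I$. The two sides of (2.1) then differ by a factor $1+\varphi$ with $\varphi\in I\otimes C^3$.

This factor is the associator of a twisted quasi-bialgebra, and its pentagon identity says that $d\varphi=0$. If $H^3(C)=0$, we can remove $\varphi$ by changing the lift. So $T$ is smooth at $1$.

The map $J\mapsto J\Delta J^{-1}$ has surjective differential at $1$. Therefore the twist class of $\Delta$ contains a nonempty open set, and we conclude as before. $\square$

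We denote the ring of Witt vectors of $K$ by $W$ and put $W_n:=W/(p^n)$.

**Proposition 3.2.** Let $H$ be an involutory semisimple Hopf algebra.

1. $H$ lifts to a quasi-bialgebra over $W_2$.
2. If $H^3(C_{\rm red})=0$, then $H$ lifts to a Hopf algebra over $W$.

**Proof.** We lift $A$ to the corresponding product of matrix algebras over $W$. The character $\varepsilon$ lifts uniquely. Suppose that the coproduct has been lifted to $W_n$. By separability, it lifts further to an algebra homomorphism $\Delta'$ over $W_{n+1}$.

The two iterates of $\Delta'$ agree modulo $p^n$. Again by separability, we have
$$(\mathrm{id}\otimes\Delta')\Delta'=\Phi\,\big((\Delta'\otimes\mathrm{id})\Delta'\big)\,\Phi^{-1},\qquad\Phi=1+p^n\varphi,$$
where $\varphi\in C^3$ is unique up to $C^3_{\rm inv}$. We choose $\varphi\in C^3_{\rm red}$.

The two sides of the pentagon identity for $\Phi$ intertwine the same two iterated coproducts. Their quotient $1\pm p^nd\varphi$ therefore centralizes an iterated coproduct, so $d\varphi$ is invariant. Proposition 1.3 gives $d\varphi=0$, which is the pentagon identity.

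The maps $(\varepsilon\otimes\mathrm{id})\Delta'$ and $(\mathrm{id}\otimes\varepsilon)\Delta'$ are congruent to the identity, so they are inner automorphisms. For $n=1$, we have thus obtained a quasi-bialgebra, possibly with nontrivial unit constraints. This proves the first assertion.

If $\varphi$ is a coboundary, conjugating $\Delta'$ by a suitable tensor $1+p^ny$ makes it coassociative. We have $(\varepsilon\otimes\varepsilon)\Delta'=\varepsilon$ by uniqueness of the lift of $\varepsilon$. The two automorphisms above are then idempotent, and hence equal to the identity.

Finally, the identity map is convolution invertible because it is so modulo $p$. The second assertion follows by induction and passage to the limit. $\square$

The open orbit method in Corollary 3.1 is that of [S], and the stepwise lifting is that of [EG]. The hypotheses on $C_{\rm red}$ hold in the cosemisimple case treated there. They also hold for every commutative semisimple Hopf algebra, where $C_{\rm red}=0$.

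## 4. The Cohomology of the Drinfel'd Double

A finite-dimensional Hopf algebra $B$ has *finitely generated cohomology* if $\mathrm{Ext}^*_B(K,K)$ is a finitely generated algebra and $\mathrm{Ext}^*_B(K,M)$ is a finitely generated module over it for every finite-dimensional $M$. Whether this property passes to Drinfel'd doubles is part of the problem studied in [NP].

**Theorem 4.1.** Let $H$ be an involutory semisimple Hopf algebra. If $H^*$ has finitely generated cohomology, then so does $D(H)$.

**Proof.** We identify $D(H)$-modules with the category $\mathcal Y$ of Yetter–Drinfel'd modules over $H$, and $H^*$-modules with the category $\mathcal M$ of $H$-comodules. The compatibility condition in $\mathcal Y$ is
$$\delta(a.m)=a_{(1)}m_{(-1)}S(a_{(3)})\otimes a_{(2)}.m_{(0)} .$$
If $m$ is coinvariant, Lemma 1.2 gives
$$\delta(\Lambda.m)=\Lambda_{(1)}S(\Lambda_{(3)})\otimes\Lambda_{(2)}.m=\Lambda_{(2)}S(\Lambda_{(1)})\otimes\Lambda_{(3)}.m=1\otimes\Lambda.m .$$
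Thus $m\mapsto\Lambda.m$ is a natural retraction of the inclusion $\mathrm{Hom}_{\mathcal Y}(K,M)\subset\mathrm{Hom}_{\mathcal M}(K,M)$.

Injective objects of $\mathcal Y$ remain injective in $\mathcal M$, because $D(H)$ is free over $H^*$. Passing to derived functors, we obtain a retraction
$$r\colon\mathrm{Ext}^*_{\mathcal M}(K,M)\to\mathrm{Ext}^*_{\mathcal Y}(K,M)$$
of the restriction map. It is natural for morphisms in the bounded derived category of $\mathcal Y$.

Put $E:=\mathrm{Ext}^*_{\mathcal Y}(K,K)$ and $E':=\mathrm{Ext}^*_{\mathcal M}(K,K)$. Naturality implies
$$r(z\circ s)=z\circ r(s)\qquad\text{for }z\in\mathrm{Ext}^*_{\mathcal Y}(K,M),\ s\in E' .$$
Hence $r(NE')=N$ for every graded $E$-submodule $N$ of $\mathrm{Ext}^*_{\mathcal Y}(K,M)$.

The algebra $E'$ is graded commutative and finitely generated, so $\mathrm{Ext}^*_{\mathcal M}(K,M)$ is a Noetherian $E'$-module. Every ascending chain of submodules $N$ therefore stabilizes, and $\mathrm{Ext}^*_{\mathcal Y}(K,M)$ is finitely generated over $E$.

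For $M=K$, the ideal of elements of positive degree in $E$ is generated by finitely many homogeneous elements. Since $E^0=K$, they generate $E$ as an algebra. $\square$

The last step is Hilbert's argument with a Reynolds operator. The retraction itself expresses the separability of $D(H)$ over $H^*$, a type of ring extension studied by Kadison and Stolin [KS].
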